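\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Jplus}{\mathbb{J}_+}
\newcommand{\at}{\mathfrak{at}}
\newcommand{\simp}{\operatorname{simp}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Circle symmetry and the algebraic torsion of contact toric 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Marinkovi\'c, Nelson, Rechtman, Starkston, Tanny and Wang on the ECH contact invariant and algebraic torsion of contact toric 3-manifolds with non-free action. We write down a circle-invariant contact form whose shortest Reeb orbit is hyperbolic. Automatic transversality forces the relevant planes asymptotic to this orbit to be invariant, and counting them amounts to inspecting the two incoming gradient lines of a saddle point on an annulus.
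\end{abstract}

\maketitle

\section{Introduction}

This article concerns two obstructions to symplectic fillability from embedded contact homology (ECH): the contact invariant $c(\xi)$, and Hutchings' orders of algebraic torsion $\at$ and $\at_{\simp}$ \cite[Appendix]{LW}. Marinkovi\'c, Nelson, Rechtman, Starkston, Tanny and Wang \cite{MNRSTW} studied them for contact toric 3-manifolds with non-free action, a class which includes the concave boundaries of linear plumbings of spheres. Our purpose is to give a much shorter proof of their main computation.

\subsection{Algebraic torsion of contact toric 3-manifolds}

By Lerman's classification \cite{Lerman}, such a manifold is determined by the initial and final angles $t_1<t_2$ of its moment image.

\begin{theorem}[{\cite[Theorem 7.1]{MNRSTW}}]\label{thm:main}
Let $(Y,\xi)$ be the closed connected contact toric 3-manifold with non-free action determined by $t_1<t_2$. The following hold for all ECH data $(\lambda,J)$ for $\xi$.
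\begin{itemize}
\item[(a)] If $t_2-t_1<\pi$, then $c(\xi)\neq0$ and $\at_{\simp}(Y,\lambda,J)=\infty$.
\item[(b)] If $t_2-t_1>\pi$, then $c(\xi)=0$ and $\at(Y,\lambda,J)=0$.
\item[(c)] If $t_2-t_1=\pi$, then $\at_{\simp}(Y,\lambda,J)=\infty$. In particular, it is positive.
\end{itemize}
\end{theorem}

In case (c), the statement in \cite{MNRSTW} asserts only positivity. Cases (a) and (c) follow quickly from Hutchings' cobordism inequality. The substance of the theorem is case (b), which comes from the following count.

\begin{theorem}\label{thm:count}
If $t_2-t_1>\pi$, there are ECH data $(\lambda',J')$ for $\xi$ and an embedded positive hyperbolic Reeb orbit $h$ such that:
\begin{enumerate}
\item every other closed Reeb orbit has larger action than $h$;
\item up to $\R$-translation there is exactly one $J'$-holomorphic curve of ECH index $1$ from $h$ to $\emptyset$, and it has $\Jplus=0$.
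\end{enumerate}
\end{theorem}

\subsection{Earlier work and strategy}

The direct proof in \cite[\S\S7--11]{MNRSTW} constructs a plane for a Morse--Bott form and shows that it survives a perturbation. Competing curves are then excluded by positivity of intersections, an action estimate, and a study of asymptotic eigenfunctions relative to the stable and unstable manifolds of the orbit.

One can also obtain (b) by noting that $\xi$ is overtwisted and quoting \cite[Corollary A.11]{LW}. This only moves the difficulty, since that corollary rests on a count like Theorem~\ref{thm:count}, sketched by Eliashberg in the appendix to \cite{Yau}. Detailed counts of this kind are given by Yau \cite{Yau}, by Bourgeois and van Koert \cite{BvK}, and, through holomorphic foliations and intersection theory, by Wendl \cite{Wendl2}. We use none of these results.

The closest argument to ours is Yau's. She uses a form that is circle-invariant on part of the manifold, and matches invariant planes with gradient lines of a saddle; see also \cite[\S4]{LW}. She then has to confine all curves to the invariant region, prove transversality for a generic invariant almost complex structure, and pass to branched covers of high degree to exclude non-invariant planes. Two observations let us omit these steps.

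\begin{itemize}
\item There is an explicit form, invariant under a circle action on all of $Y$, in which a parameter $\eps$ shrinks the circle fibers without changing the Reeb flow on the relevant part of the quotient. For small $\eps$ the fiber over a saddle is the shortest orbit, so negative ends and breaking cannot occur.
\item Planes of ECH index $1$ are automatically regular, and hence isolated modulo translation. A connected symmetry group must therefore fix each of them.
\end{itemize}

As a result, the proof needs no Morse--Bott theory of holomorphic curves, no analysis of asymptotic eigenfunctions, no intersection numbers between distinct holomorphic curves, and no confinement argument.

The idea of making the orbit shortest is Eliashberg's. That rigid solutions inherit a circle symmetry is familiar from the comparison of Floer and Morse homology \cite{FHS}, and automatic transversality has been used to work with symmetric almost complex structures in ECH, for instance in \cite[\S8.1]{MR}. Our proof of (a) is that of \cite{MNRSTW}. Our proof of (c) applies the argument of \cite[Corollary A.10]{LW} to an explicit filling.

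\subsection{Organization of the paper}

Section~\ref{s:background} fixes the toric models and states the general results that we quote. Section~\ref{s:main} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:count}. Section~\ref{s:form} introduces the contact form, and Section~\ref{s:planes} counts the planes and proves Theorem~\ref{thm:count}.

\section{Background on toric models and embedded contact homology}\label{s:background}

\subsection{The toric models}

Let $\theta,\phi\in\R/\Z$. Lerman's model \cite[Theorem 2.18]{Lerman} is $T^2\times[t_1,t_2]$ with the contact form
\[
\lambda_0=\cos t\,d\theta+\sin t\,d\phi,
\]
where in each boundary torus the circles tangent to $\ker\lambda_0$ are collapsed. The two boundary tori become circles, which we call the \emph{cores}.

An $SL(2,\Z)$ change of the torus coordinates rescales the form and reparametrizes $t$ by an increasing map commuting with $t\mapsto t+\pi$. It therefore preserves the sign of $t_2-t_1-\pi$. So we assume that $t_1=0$, and we write $T=t_2$. Near the core $K=\{t=0\}$, smooth coordinates are $\theta$ and $z=\sqrt t\,e^{2\pi i\phi}$.

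\subsection{The ECH complex and algebraic torsion}

We follow \cite{Lectures} and \cite[Appendix]{LW}, with $\Z/2$ coefficients. An almost complex structure $J$ on $\R_r\times Y$ is \emph{$\lambda$-compatible} if it is $\R$-invariant, sends $\partial_r$ to the Reeb field $R$, and restricts to a $d\lambda$-compatible complex structure on $\xi$. \emph{ECH data} consist of a nondegenerate contact form and a generic compatible $J$.

The differential $\partial$ counts holomorphic currents of ECH index $I=1$ modulo translation. Between generators, $I$ has the parity of the total number of positive hyperbolic orbits involved. The contact invariant is $c(\xi)=[\emptyset]$, and by \cite{Taubes} its vanishing does not depend on the ECH data.

Write $\partial=\partial_0+\partial_1+\cdots$, where $\partial_k$ counts currents with $\Jplus=2k$. Then $\at(Y,\lambda,J)$ is the least $k$ such that $\emptyset$ vanishes on the page $E^{k+1}$ of the associated spectral sequence, or $\infty$ if there is none. Thus $\at=0$ when $\emptyset$ lies in the image of $\partial_0$, and $\at=\infty$ when all $\partial_k$ vanish.

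A generator is \emph{simple} if all its multiplicities are $1$, and the same is true of the negative end of every possibly broken curve starting from it. Restricting to simple generators defines $\at_{\simp}$.

\begin{theorem}[Hutchings {\cite[Theorem A.9]{LW}}]\label{thm:cob}
Let $(\lambda_\pm,J_\pm)$ be ECH data on $Y_\pm$. If there is an exact symplectic cobordism with positive end $(Y_+,\lambda_+)$ and negative end $(Y_-,\lambda_-)$, then
\begin{equation}\label{eq:cob}
\at_{\simp}(Y_+,\lambda_+,J_+)\geq\at(Y_-,\lambda_-,J_-).
\end{equation}
\end{theorem}

Multiplying $\lambda_+$ by a large constant does not change its complex, and allows us to attach a piece of the symplectization to the cobordism. Hence it suffices that the positive end carry \emph{some} contact form for $\ker\lambda_+$. In particular, \eqref{eq:cob} holds for any two choices of ECH data on the same contact manifold.

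\subsection{Curves with a single end}

Let $h$ be an embedded positive hyperbolic orbit and $\tau$ a trivialization of $\xi|_h$. Let $C$ be a holomorphic curve from $h$ to $\emptyset$, for any compatible $J$. It is connected and somewhere injective. Let $g$ be its genus and $\delta\geq0$ its count of singularities, which vanishes exactly when $C$ is embedded.

In terms of the relative Chern number $c_\tau$ and the relative self-intersection number $Q_\tau$ of $C$, the definitions of the indices and the relative adjunction formula read as follows (\cite[\S3]{Lectures}, \cite[\S6]{Revisited}):
\begin{equation}\label{eq:indices}
\begin{aligned}
I&=c_\tau+Q_\tau+CZ_\tau(h), &\qquad \Jplus&=-c_\tau+Q_\tau+1,\\
\ind&=2g-1+2c_\tau+CZ_\tau(h), & c_\tau&=1-2g+Q_\tau-2\delta.
\end{aligned}
\end{equation}
There is no writhe term because the end is a braid with one strand.

\begin{theorem}[Automatic transversality {\cite[Theorem 1]{Wendl1}}]\label{thm:auto}
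Let $J$ be any compatible almost complex structure on $\R\times Y$. An immersed $J$-holomorphic curve of genus $g$ with nondegenerate ends, $k$ of which have even Conley--Zehnder index, is regular if $\ind>2g+k-2$.
\end{theorem}

We also use removal of singularities \cite[Theorem 4.1.2]{MS} and SFT compactness \cite{BEHWZ}, the latter only for planes.

\section{Algebraic torsion of the toric models}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Since $T<\pi$, we can choose $a,b$ with $a/b$ irrational and $a\cos t+b\sin t>0$ on $[0,T]$. The form $\lambda_E=\lambda_0/(a\cos t+b\sin t)$ has Reeb field $a\partial_\theta+b\partial_\phi$. Its only embedded closed orbits are the two cores, whose linearized return maps are irrational rotations.

Thus $\lambda_E$ is nondegenerate and has no hyperbolic orbits. By index parity, all $\partial_k$ vanish. Hence $c(\xi)\neq0$ and $\at=\infty$ for this form, and \eqref{eq:cob} gives $\at_{\simp}=\infty$ for all ECH data.
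\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Consider the Liouville domain
\[
\{(\theta,p,x,y)\in\R/\Z\times\R^3 : p^2+\pi^2(x^2+y^2)^2\leq1\},\qquad \sigma=p\,d\theta+\tfrac12(x\,dy-y\,dx).
\]
Setting $p=\cos t$ and $x+iy=\sqrt{(\sin t)/\pi}\,e^{2\pi i\phi}$ identifies its boundary with $(Y,\lambda_0)$ for $T=\pi$. Subtract $\frac12d(\kappa p\theta)$ from $\sigma$, where $\kappa$ is a cutoff function equal to $1$ near the origin. Near the origin the result is the radial Liouville form of $\R^4$.

Removing a small irrational ellipsoid now gives an exact cobordism from $Y$ to the boundary of that ellipsoid. The latter has only elliptic orbits, so it has $\at=\infty$. Apply \eqref{eq:cob}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $(\lambda',J')$ and $h$ from Theorem~\ref{thm:count}. By (1) and Stokes' theorem, a curve whose only positive end is $h$ either has no negative ends or is the trivial cylinder. So $h$ is a simple generator, and by (2)
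\[
\partial h=\partial_0h=\emptyset.
\]
Therefore $c(\xi)=0$ and $\at_{\simp}(Y,\lambda',J')=0$. By \eqref{eq:cob}, $\at(Y,\lambda,J)=0$ for all ECH data.
\end{proof}

\section{A circle-invariant contact form and its Reeb orbits}\label{s:form}

From now on $T>\pi$.

\begin{setup}\label{setup}
Fix $0<\eta<\min(T-\pi,\pi/3)$. Fix a smooth nondecreasing function $\beta(t)$ which equals $0$ on $[0,\pi]$ and $1$ on $[\pi+\eta,T]$. For $0<\eps<1/3$ put
\[
w(\theta)=2-\cos2\pi\theta,\qquad f=(1-\beta)\eps w+\beta,\qquad H=f\sin t,
\]
\[
\lambda=\cos t\,d\theta+H\,d\phi .
\]
\end{setup}

This form is smooth at $K$ because $t=|z|^2$, and it equals $\lambda_0$ near the other core. It is invariant under the circle action generated by $X=\partial_\phi$. We compute
\[
\lambda\wedge d\lambda=D\,d\theta\wedge dt\wedge d\phi,\qquad D=H_t\cos t+H\sin t=f+f_t\sin t\cos t .
\]
Here $f>0$, and $f_t\geq0$ is supported in $[\pi,\pi+\eta]$, where $\sin t\cos t\geq0$. So $D>0$ and $\lambda$ is a contact form. The same reasoning applies to $(1-s)+sf$ for $s\in[0,1]$. By Gray stability we may therefore identify $\ker\lambda$ with $\xi$. The Reeb field is
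\begin{equation}\label{eq:reeb}
R=D^{-1}\bigl(H_t\,\partial_\theta-H_\theta\,\partial_t+\sin t\,\partial_\phi\bigr).
\end{equation}
Let $h$ be the circle $\{t=\pi/2,\ \theta=0\}$, and let $\tau$ be the frame $(\partial_\theta,\partial_t)$ of $\xi|_h$.

\begin{lemma}\label{lem:orbits}
The circle $h$ is a positive hyperbolic Reeb orbit of action $\eps$, with $CZ_\tau(h)=0$. For small $\eps$, every other closed orbit has action at least $2\eps$.
\end{lemma}

\begin{proof}
By \eqref{eq:reeb}, the tori $t=\pi$ and $t=\pi+\eta$ are invariant. They cut $Y$ into three regions.

\emph{The region $t\leq\pi$.} Here $D=\eps w$, and $R$ projects to the vector field
\[
V=\cos t\,\partial_\theta-\frac{w'}{w}\sin t\,\partial_t
\]
on the $(\theta,t)$-annulus. This field does not depend on $\eps$. Its zeros are $(0,\pi/2)$ and $(1/2,\pi/2)$, and the fibers over them have actions $\eps$ and $3\eps$. At the first zero,
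\[
dV=\begin{pmatrix}0&-1\\-4\pi^2&0\end{pmatrix},
\]
with eigenvalues $\pm2\pi$. The linearized flow along $h$ in the frame $\tau$ is $\exp(s\,dV)$, so $h$ is positive hyperbolic and $CZ_\tau(h)=0$.

A closed orbit that does not cover one of these two fibers projects to a nonconstant periodic orbit $x$ of $V$. We bound its period $P$ as in \cite{Yorke}. If $P<1$, then $x$ lifts to a closed curve in $\R\times[0,\pi]$, since $|d\theta(V)|\leq1$. Then $\dot x$ has mean zero, so
\[
\max|\dot x|\leq P\max|\ddot x|\leq P\,\|dV\|_\infty\max|\dot x| .
\]
In all cases, $P\geq\min(1,1/\|dV\|_\infty)$.

\emph{The region $\pi\leq t\leq\pi+\eta$.} Here $H_t=f\cos t+f_t\sin t<0$ and $\cos t\leq-1/2$, so $D\geq|H_t|/2$. Hence $-2\leq d\theta(R)<0$, and closed orbits have period at least $1/2$.

\emph{The region $t\geq\pi+\eta$.} Here $\lambda=\lambda_0$, and the periods of a fixed nonvanishing vector field on a compact manifold have a positive lower bound.

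None of the three lower bounds depends on $\eps$, which proves the lemma.
\end{proof}

Fix such an $\eps$. Let $\Delta$ be the disk $\{\theta=0,\ t\leq\pi/2\}$, oriented so that $\partial\Delta=h$.

\begin{lemma}\label{lem:index}
Let $\lambda'$ be a contact form for $\xi$ equal to $\lambda$ near $h$, and let $J'$ be any $\lambda'$-compatible almost complex structure. A $J'$-holomorphic curve from $h$ to $\emptyset$ in the class $[\Delta]$ has $I=1$. In any class, such a curve with $I=1$ is a regular embedded plane with $\ind=1$ and $\Jplus=0$.
\end{lemma}

\begin{proof}
Moving $\Delta$ in the $\theta$ direction gives a disjoint disk and displaces $h$ along $\tau$. So $Q_\tau([\Delta])=0$. For any relative class $Z$ we then have
\[
Q_\tau(Z)=Q_\tau([\Delta])+2(Z-[\Delta])\cdot[h]=0,
\]
because $h$ is null-homologous. Thus \eqref{eq:indices} becomes
\[
I=c_\tau=1-2g-2\delta,\qquad \Jplus=1-I .
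\]
The section $t\partial_t$ of $\xi|_\Delta$ is $\tau$-constant along $h$. It vanishes only at the center, where $\xi=T\Delta$ as oriented planes, and it is half the radial field in the coordinate $z$. Hence $c_\tau([\Delta])=1$, which gives the first claim.

If $I=1$, then $g=\delta=0$, $\Jplus=0$ and $\ind=1$. Theorem~\ref{thm:auto} gives regularity.
\end{proof}

\section{Constructing and counting pseudoholomorphic planes}\label{s:planes}

Write $\M(\lambda',J')$ for the space of curves from $h$ to $\emptyset$ with $I=1$. Fix any circle-invariant $\lambda$-compatible $J$. We write the circle action as $y\mapsto\phi\cdot y$.

\subsection{Invariant cylinders and gradient lines}

Since $\lambda(X)=H$, we can write $X=HR+JW$ for an invariant section $W$ of $\xi$. Then
\[
-JX=H\partial_r+W.
\]
So the map $u(s,\phi)=(r(s),\phi\cdot y(s))$ solves the Cauchy--Riemann equation $\partial_su+J\partial_\phi u=0$ exactly when
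\begin{equation}\label{eq:ode}
\dot r=H(y),\qquad \dot y=W(y).
\end{equation}
Invariance of $\lambda$ gives $\iota_Xd\lambda=-dH$. Hence $dH(R)=0$, and $dH(v)=d\lambda(v,JW)$ for $v\in\xi$. In other words, $W$ is the gradient of $H$ along $\xi$ for the metric $d\lambda(\cdot,J\cdot)$. It vanishes precisely at the critical points of $H$, and $dH(W)=|W|^2$.

On $\{0<t<\pi\}$ we have $H>0$, so $\xi$ is transverse to the circle fibers. There $W$ is the horizontal lift of a gradient of
\[
H=\eps(2-\cos2\pi\theta)\sin t
\]
on the quotient annulus. The orbit $h$ lies over a nondegenerate saddle with value $\eps$, into which exactly two gradient lines flow.

The Hessian of $H$ is negative on the stable direction and positive on $\partial_\theta$. So the two lines arrive from opposite sides of the circle $t=\pi/2$. They never meet that circle, since $H<\eps$ on the lines and $H\geq\eps$ on the circle. We call the one in $\{t<\pi/2\}$ the \emph{left line} and the one in $\{t>\pi/2\}$ the \emph{right line}.

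\begin{lemma}\label{lem:exist}
The left line determines an element of $\M(\lambda,J)$.
\end{lemma}

\begin{proof}
Lift the left line to a trajectory $y:\R\to Y$ of $W$. It stays in the solid torus $N=\{t\leq\pi/2\}$. The critical points of $H$ in $N$ with $H<\eps$ form the core $K$, so $y(s)$ approaches $K$ as $s\to-\infty$.

Near $K$, the function $H$ is comparable to $|z|^2$. Its derivative along $\partial_{|z|}\in\xi$ is comparable to $|z|$. Thus $dH(W)=|W|^2\geq cH$ near $K$ for some $c>0$, and $H(y(s))$ decays exponentially as $s\to-\infty$. We may therefore set $r(s)=\int_{-\infty}^sH(y)$, which solves \eqref{eq:ode}.

The half $s\leq0$ of the resulting holomorphic cylinder has relatively compact image, and its $d(e^r\lambda)$-area is $e^{r(0)}H(y(0))<\infty$. So the puncture at $s=-\infty$ is removable. As $s\to+\infty$, $y(s)$ converges exponentially to a point of $h$, and $\dot r\to\eps$. We obtain a plane positively asymptotic to $h$.

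This plane projects into $N$, and $H_2(N)=0$. So its class is $[\Delta]$, and it has $I=1$ by Lemma~\ref{lem:index}.
\end{proof}

\subsection{Uniqueness from symmetry}

\begin{proposition}\label{prop:unique}
The space $\M(\lambda,J)/\R$ is a single point.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:index}, $\M(\lambda,J)$ is a $1$-manifold consisting of embedded planes. The function $r$ attains a minimum on each plane, so $\R$ acts freely. Its orbits are then open, and hence are the connected components.

The circle acts continuously on $\M(\lambda,J)$, so it takes each plane $C$ to a translate of $C$. It also preserves $\min_Cr$. Therefore \emph{every plane $C\in\M(\lambda,J)$ is circle-invariant}.

The induced action on $C\cong\C$ is holomorphic, and it is free near infinity. In a suitable coordinate it is thus multiplication by $e^{\pm2\pi i\phi}$. The sign is $+$, because the end is positive and $\lambda(X)>0$ near $h$. Writing the coordinate as $e^{2\pi(s+i\phi)}$, we see that $C$ comes from a solution $(r,y)$ of \eqref{eq:ode}. As $s\to+\infty$, $y(s)$ approaches $h$. As $s\to-\infty$, it converges to a fixed point $q$ of the circle action.

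Now $H(q)=\lambda(X(q))=0$, and $H$ increases strictly along $y$. So $H(y(s))>0$ for all $s$. Since $H$ vanishes on $t=0$ and on $t=\pi$, the trajectory stays in $\{0<t<\pi\}$ and projects to the left or the right line.

Because $T>\pi$, the torus $t=\pi$ is not collapsed, and the only fixed points with $t\leq\pi$ lie on $K$. So $q\in K$, which rules out the right line. The left line determines $C$ up to translation, and it does occur by Lemma~\ref{lem:exist}.
\end{proof}

\subsection{Passing to generic data}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Since $h$ is hyperbolic, its covers are nondegenerate, and a small closed neighborhood $U$ of $h$ contains no other embedded closed orbit. The usual generic rescaling of $\lambda$ can therefore be made outside $U$. This gives ECH data $(\lambda_n,J_n)$ for $\xi$ which converge to $(\lambda,J)$ in $C^\infty$ and satisfy $\lambda_n=\lambda$ on $U$. We show that $(\lambda_n,J_n)$ has the required properties for large $n$.

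By Arzel\`a--Ascoli and Lemma~\ref{lem:orbits}, a sequence of closed $\lambda_n$-orbits of action at most $\eps$ converges to $h$. These orbits eventually lie in $U$, so they equal $h$. This proves (1).

For (2), let $C_n\in\M(\lambda_n,J_n)$ be any sequence. By Lemma~\ref{lem:index} these are planes with $\Jplus=0$. A subsequence converges to a $J$-holomorphic building of genus zero. Only orbits of action at most $\eps$ can occur in the limit, and the only such orbit is the nondegenerate orbit $h$.

A level running from $h$ to $h$ has zero $d\lambda$-area and so is trivial. There are no nonconstant closed components, by exactness. The limit is therefore a single plane. It has the same relative homology class as $C_n$ for large $n$, so it is the plane of Proposition~\ref{prop:unique}.

That plane is regular and has index $1$. By the implicit function theorem, for large $n$ there is exactly one $J_n$-holomorphic plane near it modulo translation, and this plane has $I=1$. We have just seen that there are no others.
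\end{proof}

\begin{remark}
The count explains the threshold $\pi$. If $T=\pi$ and we take $f=\eps w$ everywhere, then the torus $t=\pi$ collapses to a second circle of fixed points. The right line then also closes up to a plane, and the two planes cancel modulo $2$.
\end{remark}

\end{document}
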